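\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\f}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
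\newtheorem{assumption}[theorem]{\bf Assumption}

\begin{document}

\title[Spectral density: a short proof]{The spectral density of a difference of spectral projections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider self-adjoint operators $H_0$, $H$ in the framework of smooth scattering theory, and a function $\psi$ with the limits $\mp1/2$ at $\pm\infty$. A.~Pushnitski proved that, as $\eps\to+0$, the eigenvalues of
$$
\psi((H-\lambda)/\eps)-\psi((H_0-\lambda)/\eps)
$$
fill certain bands at the rate $\abs{\log\eps}$, with a density determined by the scattering matrix alone. We give a short and elementary proof of this theorem. It rests on one operator norm estimate for the difference of the resolvents at $\lambda+it$, which we integrate in $t$. We use neither the theory of Hankel operators nor traces of powers, and both Schatten class hypotheses of the original theorem become unnecessary.
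\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Background}
For self-adjoint operators $H_0$ and $H$, the difference
$$
D(\lambda)=\1_{(-\infty,\lambda)}(H)-\1_{(-\infty,\lambda)}(H_0)
$$
can fail to be compact even when $H-H_0$ has rank one \cite{Krein,KM}. Pushnitski \cite{Push1} and Pushnitski and Yafaev \cite{PY1} explained this by scattering theory. If $e^{i\theta_n(\lambda)}$, $n=1,\dots,N\leq\infty$, are the eigenvalues of the scattering matrix $S(\lambda)$, then the absolutely continuous spectrum of $D(\lambda)$ consists of the bands $[-a_n(\lambda),a_n(\lambda)]$, where
\begin{equation}
a_n(\lambda)=\tfrac12\abs{e^{i\theta_n(\lambda)}-1}.
\label{a1}
\end{equation}

\subsection{Informal description of the main result}
Compactness is restored if the jump is smoothed out. Take
\begin{equation}
\psi:\bbR\to\bbR \text{ continuous},\qquad \psi(x)\to\mp\tfrac12 \text{ as } x\to\pm\infty,
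\label{a2}
\end{equation}
and put
\begin{equation}
D_\eps(\lambda)=\psi((H-\lambda)/\eps)-\psi((H_0-\lambda)/\eps),\qquad \eps>0.
\label{a3}
\end{equation}
The main theorem of Pushnitski's paper \cite{Push} says that, away from zero, the eigenvalues of $D_\eps(\lambda)$ have the asymptotic density $\abs{\log\eps}\,\mu_\lambda$ as $\eps\to+0$, where
\begin{equation}
\mu_\lambda(y)=\frac1{\pi^2}\sum_{n:\ a_n(\lambda)>\abs{y}}
\frac{1}{\abs{y}\sqrt{1-y^2/a_n(\lambda)^2}}.
\label{a4}
\end{equation}
Our purpose is to give a simpler proof. The precise statement is Theorem~\ref{thm.b1}.

\subsection{Discussion}

\emph{The original proof:}
The only earlier proof known to us is that of \cite{Push}. It works on the real axis and reaches a model operator through five successive transformations. The errors are estimated in Schatten norms, by means of a Schatten class functional calculus and Peller's Besov space criterion for operator valued Hankel operators \cite{Peller}. The traces of powers of the model are found from the Laptev--Safarov inequality \cite{LaSa} and are carried back along the chain. Polynomial approximation then gives the eigenvalue counts.

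None of this is needed below. We reach the model in one integration and count its eigenvalues directly. From scattering theory we take the resolvent identity and the stationary formula for $S(\lambda)$, which are quoted in \cite{Push} as well.

\emph{Hypotheses:}
In \cite{Push}, a difference of powers of the resolvents must belong to a Schatten class, the strong smoothness condition is imposed in a Schatten norm, and $\psi$ is smooth. We drop the first requirement, impose the second in the operator norm only, and allow $\psi$ to be merely continuous. So Theorem~\ref{thm.b1} contains \cite[Theorem~2.4]{Push} and covers the applications given there.

\emph{Related work:}
The choice of the arctangent as a reference function is taken from \cite{Push}, and our model $M_\eps$ is the last operator of that paper's chain, written in another form. Models of this type go back to \cite{Push2,PY2}. The reduction to the truncated Carleman operator, our $K_L$, was used by Frank and Pushnitski \cite{FP} for products of spectral projections.

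Lemma~\ref{lma.c2}, and Lemma~\ref{lma.c1} with $o(1)$ in place of $O(t^\gamma)$, can be read off from \cite{Push2}, which uses Stone's formula and Hardy projections. Our proof of Lemma~\ref{lma.c2} adapts the familiar Stone--Weierstrass argument for the compactness of $\f(H)-\f(H_0)$. Lemma~\ref{lma.c4} is a case of the Kac--Murdock--Szeg\H{o} theorem \cite{KMS}; we prove it by the classical comparison with a circulant, see \cite{Gray}. Discarding terms of small norm and of low rank is standard for Toeplitz matrices \cite{Tyr}, and Fedele \cite{Fedele} studies logarithmic densities of Hankel matrices through counting functions.

What we add is the observation that the resolvent asymptotics has a direct proof with an integrable remainder, and that the whole theorem follows from it.

\subsection{Key ideas of the proof}
Let $\lambda=0$. In the spectral representation of $H_0$, the resolvent at $it$ is the multiplication by $(x-it)^{-1}$, a function whose $L^2$ norm concentrates at $x=0$ as $t\to+0$. We may therefore freeze the other factors of the resolvent identity at $x=0$, where they combine into $S(0)-I$:
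$$
t\bigl((H-it)^{-1}-(H_0-it)^{-1}\bigr)=(\text{rank one})\otimes(S(0)-I)+O(t^\gamma),\qquad\gamma>0.
$$
We use this formula twice. At $t=\eps$, it shows that the choice of $\psi$ does not matter. Integrated against $dt/t$ over $(\eps,1)$, it gives $D_\eps(0)$ for $\psi=-\frac1\pi\arctan$, up to a term that converges to a compact operator.

\subsection{Notation}
Inner products are linear in the first argument, and $\Re X=(X+X^*)/2$. Remainders $O(\cdot)$ in operator identities refer to the operator norm. By $C_0(\bbR)$ we mean the continuous complex functions vanishing at infinity.

For compact $X$ and $s>0$, let $n(s,X)$ be the number of singular values of $X$ greater than $s$. For self-adjoint $X$, let $n_\pm(s,X)$ be the number of eigenvalues of $\pm X$ greater than $s$. The min-max principle gives the inequalities of Ky Fan and Weyl:
\begin{align}
n(s+r,X+X')&\leq n(s,X)+n(r,X'),
\label{a5}\\
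n_\pm(s+r,X+X')&\leq n_\pm(s,X)+n(r,X').
\label{a6}
\end{align}

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the statement. Section~\ref{sec.c} divides the proof into four lemmas, which are proved in Sections~\ref{sec.d}--\ref{sec.g} and combined in Section~\ref{sec.h}.

\section{Main result}\label{sec.b}

\subsection{Assumptions}
Let $\calH$, $\calK$, $\calN$ be Hilbert spaces, $N=\dim\calN\leq\infty$, and let $\delta\subset\bbR$ be an open interval. The theorem concerns one point of $\delta$ at a time, so we lose nothing by taking $\delta$ bounded.

\begin{assumption}\label{ass1}
\begin{enumerate}[\rm (1)]
\item
The operator $H_0$ in $\calH$ is self-adjoint and bounded below, and $H$ is the form sum $H_0+G^*V_0G$. Here $V_0$ is bounded and self-adjoint in $\calK$, and $G_b=G(H_0+b)^{-1/2}$ is a compact operator from $\calH$ to $\calK$ for $b>-\inf\sigma(H_0)$.
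\item
There is a unitary map $\calF:\Ran\1_\delta(H_0)\to L^2(\delta,\calN)$ which turns $H_0$ into the multiplication by the variable $x\in\delta$.
\item
There are compact operators $Z(x):\calK\to\calN$, $x\in\delta$, and an exponent $\gamma>0$ such that $\norm{Z(x)-Z(x')}\leq C\abs{x-x'}^\gamma$ on $\delta$ and
\begin{equation}
Gf=\int_\delta Z(x)^*(\calF f)(x)\,dx,\qquad f\in\Ran\1_\delta(H_0).
\label{b1}
\end{equation}
\end{enumerate}
\end{assumption}

By (1), $H$ is also bounded below. Decreasing $\gamma$ if necessary, we assume that $\gamma<1/2$.

\subsection{Scattering theory}
Write $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$. For non-real $z$, the operators
$$
GR_0(z)=G_b(H_0+b)^{1/2}R_0(z),\qquad T(z)=G_b(H_0+b)R_0(z)G_b^*
$$
are compact; formally, $T(z)=GR_0(z)G^*$. The following textbook facts can be found in \cite[Sections 1.9, 1.10, 4.4 and 5.5]{Yafaev}. They are collected under our hypotheses in \cite[Section~2]{PY1}.

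\begin{proposition}\label{pr.b1}
Under Assumption~\ref{ass1}, the following holds.
\begin{enumerate}[\rm (i)]
\item
For $\Im z>0$, the operator $Y(z)=V_0(I+T(z)V_0)^{-1}$ exists and is bounded, and
\begin{equation}
R(z)-R_0(z)=-(GR_0(\overline z))^*\,Y(z)\,GR_0(z).
\label{b2}
\end{equation}
\item
The norm limit $T(\lambda+i0)$ exists for all $\lambda\in\delta$. The set $\delta_0$ of those $\lambda\in\delta$ for which $I+T(\lambda+i0)V_0$ has trivial kernel (equivalently, is invertible) is open and has full measure in $\delta$. The local wave operators $W_\pm$ of the pair $H_0$, $H$ on $\delta_0$ exist and are complete, and $\calF W_+^*W_-\calF^*$ is the multiplication by the unitary operator
\begin{equation}
S(\lambda)=I-2\pi i\,Z(\lambda)Y(\lambda+i0)Z(\lambda)^*,\qquad\lambda\in\delta_0.
\label{b3}
\end{equation}
\end{enumerate}
\end{proposition}

This operator is the scattering matrix. By \eqref{b3}, $S(\lambda)-I$ is compact. We list the eigenvalues of $S(\lambda)$ with multiplicities and define $a_n(\lambda)\in[0,1]$ by \eqref{a1}. Only finitely many $a_n(\lambda)$ exceed any given $s>0$.

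\subsection{Main result}

\begin{theorem}\label{thm.b1}
Suppose that Assumption~\ref{ass1} holds, that $\lambda\in\delta_0$, and that $\psi$ satisfies \eqref{a2}. Let $g$ be either the characteristic function of an open interval whose closure does not contain $0$, or a continuous function on $\bbR$ that vanishes near $0$. Then the operators \eqref{a3} are compact, and
\begin{align}
\lim_{\eps\to+0}\frac{\Tr g(D_\eps(\lambda))}{\abs{\log\eps}}
&=\frac1{2\pi^2}\sum_{n=1}^N\int_{\bbR}
\biggl\{g\biggl(\frac{a_n(\lambda)}{\cosh x}\biggr)+g\biggl(-\frac{a_n(\lambda)}{\cosh x}\biggr)\biggr\}dx
\label{b4}\\
&=\int_{-1}^1 g(y)\mu_\lambda(y)\,dy,
\label{b5}
\end{align}
with $\mu_\lambda$ as in \eqref{a4}.
\end{theorem}

The substitution $y=\pm a_n(\lambda)/\cosh x$ shows that the two right-hand sides agree, so only \eqref{b4} needs proof.

\section{The outline of the proof}\label{sec.c}

After a shift, we may take $\lambda=0$. We write
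$$
a_n=a_n(0),\qquad L=\abs{\log\eps},\qquad \Delta_\eps(\f)=\f(H/\eps)-\f(H_0/\eps),
$$
so that $D_\eps(0)=\Delta_\eps(\psi)$.

\subsection{The strategy}\label{sec.c1}
Call a family of compact operators $X_\eps$ \emph{negligible} if $n(s,X_\eps)=O(1)$ as $\eps\to+0$ for every $s>0$. The Hilbert space may depend on $\eps$. We shall remove negligible terms from $\Delta_\eps(\psi)$ until the eigenvalues can be written down. Three remarks make this possible.

\begin{enumerate}[(N1)]
\item
Negligibility is preserved by adjoints and by multiplication by uniformly bounded families. By \eqref{a5}, it is also preserved by sums and by norm limits that are uniform in $\eps$.
\item
A family of compact operators is negligible if it converges in norm as $\eps\to+0$, again by \eqref{a5}. It is also negligible if its Hilbert--Schmidt norms stay bounded, since $n(s,X)\leq s^{-2}\norm{X}_2^2$.
\item
Let $X_\eps$, $X_\eps'$ be compact and self-adjoint, with $X_\eps-X'_\eps$ negligible. If $L^{-1}n_\pm(s,X'_\eps)$ converges for all $s>0$ to a continuous function of $s$, then $L^{-1}n_\pm(s,X_\eps)$ has the same limit. Indeed, for $0<r<s$, \eqref{a6} gives
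$$
n_\pm(s+r,X'_\eps)-O(1)\leq n_\pm(s,X_\eps)\leq n_\pm(s-r,X'_\eps)+O(1).
$$
Divide by $L$, let $\eps\to+0$, and then let $r\to+0$.
\end{enumerate}

\subsection{The resolvent on the imaginary axis}
Using $\calF$, we regard $\calH$ as a subspace of a larger space:
$$
\calH=L^2(\delta,\calN)\oplus\calH'\subset\wt\calH=L^2(\bbR,\calN)\oplus\calH',
\qquad \calH'=\Ran\1_{\bbR\setminus\delta}(H_0).
$$
Bounded operators on $\calH$, or on $L^2(\bbR,\calN)=L^2(\bbR)\otimes\calN$, are extended to $\wt\calH$ by zero. This changes none of the counting functions.

For real $t\neq0$, let
$$
h_t(x)=\sqrt{\frac{\abs{t}}{\pi}}\,\frac1{x+it},\qquad x\in\bbR.
$$
By residues, the inner products of these functions in $L^2(\bbR)$ are
\begin{equation}
(h_t,h_\tau)=(h_{-t},h_{-\tau})=\frac{2\sqrt{t\tau}}{t+\tau},\qquad (h_t,h_{-\tau})=0,\qquad t,\tau>0.
\label{c1}
\end{equation}
Hence $J_tw=h_t\otimes w$ defines an isometry $J_t:\calN\to\wt\calH$, and $J_t^*J_{-t}=0$. Put
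\begin{equation}
A=\frac{S(0)-I}{2i}=-\pi Z(0)Y(+i0)Z(0)^*.
\label{c2}
\end{equation}
This operator is compact and normal, and its eigenvalues $\alpha_n$ satisfy $\abs{\alpha_n}=a_n$.

\begin{lemma}\label{lma.c1}
For $t>0$,
\begin{equation}
t\bigl(R(it)-R_0(it)\bigr)=J_{-t}AJ_t^*+Q(t),
\label{c3}
\end{equation}
where $Q(t)$ is compact and norm continuous in $t$, and $Q(t)=O(t^\gamma)$ as $t\to+0$.
\end{lemma}

\subsection{Replacing $\psi$ by the arctangent}

\begin{lemma}\label{lma.c2}
If $\f\in C_0(\bbR)$, then the operators $\Delta_\eps(\f)$ are compact for all $\eps>0$ and form a negligible family.
\end{lemma}

We shall apply this to $\f=\psi-\zeta$, where $\zeta(x)=-\frac1\pi\arctan x$.

The lemma also shows that each $\Delta_\eps(\psi)$, and in particular each $\Delta_\eps(\zeta)$, is compact. Indeed, $\Delta_\eps(\psi)=\Delta_\eps(\psi+\frac12)$, and for fixed $\eps$ the function $\psi+\frac12$ agrees with an element of $C_0(\bbR)$ on a half-line containing the spectra of $H/\eps$ and $H_0/\eps$.

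\subsection{The model operator}
Let $K_L$ be the integral operator in $L^2(0,L)$ with the kernel $k(u-v)$, where
\begin{equation}
k(u)=\frac1{2\pi\cosh(u/2)},\qquad \int_\bbR k(u)e^{-i\xi u}du=\frac1{\cosh\pi\xi}.
\label{c4}
\end{equation}
This operator is compact, and the Fourier transform in \eqref{c4} shows that $0\leq K_L\leq I$. Let $\kappa_j=\kappa_j(L)$ be its non-zero eigenvalues, listed with multiplicities.

\begin{lemma}\label{lma.c3}
There are compact self-adjoint operators $M_\eps$ in $\wt\calH$, $0<\eps<1$, such that $\Delta_\eps(\zeta)-M_\eps$ is negligible and the non-zero eigenvalues of $M_\eps$, with multiplicities, are the numbers $\pm a_n\kappa_j$ with $a_n\neq0$.
\end{lemma}

\begin{lemma}\label{lma.c4}
For every $s>0$,
\begin{equation}
\lim_{L\to\infty}L^{-1}n_+(s,K_L)=\frac1{2\pi^2}\meas\{x\in\bbR: 1/\cosh x>s\}.
\label{c5}
\end{equation}
\end{lemma}

\section{Freezing the resolvent identity}\label{sec.d}

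\begin{proof}[Proof of Lemma~\ref{lma.c1}]
The two terms of \eqref{c3} other than $Q(t)$ are compact and norm continuous in $t>0$, so only the estimate needs proof. For real $t\neq0$, put
$$
B_t=\sqrt{\abs{t}/\pi}\,(GR_0(it))^*:\calK\to\wt\calH .
$$
Set $Z(x)=0$ for $x\notin\delta$. Since $0\in\delta$, we have $\norm{Z(x)-Z(0)}\leq C\abs{x}^\gamma$ on all of $\bbR$.

Let $w\in\calK$. By \eqref{b1}, the component of $B_tw$ in $L^2(\bbR,\calN)$ is the function $h_t(x)Z(x)w$. The component in $\calH'$ has norm at most $C\abs{t}^{1/2}\norm{w}$, because $(H_0+b)^{1/2}R_0(it)$ is bounded on $\calH'$ uniformly in $t$. As $2\gamma<1$, we obtain
\begin{equation}
\norm{B_t-J_tZ(0)}^2\leq C\abs{t}\int_\bbR\frac{\abs{x}^{2\gamma}}{x^2+t^2}\,dx+C\abs{t}=O(\abs{t}^{2\gamma}),\qquad t\to0.
\label{d1}
\end{equation}

Now let $t\to+0$. From \eqref{d1} and $J_t^*J_{-t}=0$ we get
$$
T'(it)=GR_0(it)(GR_0(-it))^*=\frac\pi t\,B_t^*B_{-t}=O(t^{\gamma-1}).
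$$
Thus $T(it)=T(+i0)+O(t^\gamma)$. Since $I+T(+i0)V_0$ is invertible, it follows that $Y(it)=Y(+i0)+O(t^\gamma)$. Insert this and \eqref{d1} into \eqref{b2}, and recall \eqref{c2}:
\[
t\bigl(R(it)-R_0(it)\bigr)=-\pi B_{-t}Y(it)B_t^*=J_{-t}AJ_t^*+O(t^\gamma).
\qedhere
\]
\end{proof}

\section{Replacing $\psi$ by the arctangent}\label{sec.e}

\begin{proof}[Proof of Lemma~\ref{lma.c2}]
Let $\calA$ be the set of all $\f\in C_0(\bbR)$ for which the conclusion holds. We have $\norm{\Delta_\eps(\f)}\leq2\sup\abs{\f}$, $\Delta_\eps(\overline\f)=\Delta_\eps(\f)^*$ and
$$
\Delta_\eps(\f\chi)=\Delta_\eps(\f)\,\chi(H/\eps)+\f(H_0/\eps)\,\Delta_\eps(\chi).
$$
By (N1), $\calA$ is therefore a closed subalgebra of $C_0(\bbR)$, stable under complex conjugation. For $\f(x)=(x-i)^{-1}$, Lemma~\ref{lma.c1} gives
$$
\Delta_\eps(\f)=\eps\bigl(R(i\eps)-R_0(i\eps)\bigr)=J_{-\eps}AJ_\eps^*+Q(\eps),
$$
which is negligible by (N1) and (N2). This $\f$ separates the points of $\bbR$ and has no zeros, so $\calA=C_0(\bbR)$ by the Stone--Weierstrass theorem.
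\end{proof}

\section{Integrating the resolvent}\label{sec.f}

\begin{proof}[Proof of Lemma~\ref{lma.c3}]
\emph{Step 1: the operator $M_\eps$.}
We have $\frac{d}{dt}\zeta(x/t)=\frac1\pi\Re(x-it)^{-1}$. Integrating over $(\eps,1)$ and using \eqref{c3}, we find
$$
\Delta_\eps(\zeta)-\Delta_1(\zeta)=-\frac1\pi\Re\int_\eps^1\bigl(R(it)-R_0(it)\bigr)dt
=M_\eps-\frac1\pi\Re\int_\eps^1Q(t)\frac{dt}t,
$$
where
$$
M_\eps=-\frac1\pi\Re\int_\eps^1J_{-t}AJ_t^*\,\frac{dt}t .
$$
The operator $\Delta_1(\zeta)$ is compact. By Lemma~\ref{lma.c1}, the integral of $Q(t)/t$ is compact and converges in norm as $\eps\to+0$. Hence $\Delta_\eps(\zeta)-M_\eps$ is negligible by (N2).

\emph{Step 2: its eigenvalues.}
Define $U_\pm:L^2(0,L)\to L^2(\bbR)$ by
$$
U_\pm f=\frac1{\sqrt{2\pi}}\int_0^Lf(u)\,h_{\pm e^{-u}}\,du.
$$
Since $J_{-t}AJ_t^*=\bigl((\cdot,h_t)h_{-t}\bigr)\otimes A$, the substitution $t=e^{-u}$ gives
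$$
M_\eps=-2\Re(U_-U_+^*\otimes A).
$$
The same substitution turns \eqref{c1} into
$$
U_+^*U_+=U_-^*U_-=K_L,\qquad U_+^*U_-=0.
$$
Choose orthonormal eigenvectors, $K_Lf_j=\kappa_jf_j$ and $Aw_n=\alpha_nw_n$. By the last display, $U_\pm$ vanish on $\Ker K_L$, and the vectors $f_j^\pm=\kappa_j^{-1/2}U_\pm f_j$, taken for all $j$ and both signs, are orthonormal. So $U_-U_+^*=\sum_j\kappa_j(\cdot,f_j^+)f_j^-$. Consequently, $M_\eps$ is the orthogonal sum of a zero operator and the blocks
$$
-\kappa_j\begin{pmatrix}0&\overline{\alpha_n}\\ \alpha_n&0\end{pmatrix}
\quad\text{on the span of } f_j^+\otimes w_n \text{ and } f_j^-\otimes w_n .
$$
Such a block has the eigenvalues $\pm a_n\kappa_j$.
\end{proof}

\section{Counting the eigenvalues of $K_L$}\label{sec.g}

\begin{proof}[Proof of Lemma~\ref{lma.c4}]
Let $\wt K_L$ be the operator in $L^2(0,L)$ with the periodised kernel $\sum_{m\in\bbZ}k(u-v+mL)$. It is diagonal in the basis $e^{2\pi iju/L}$, $j\in\bbZ$, and by \eqref{c4} its eigenvalues are $1/\cosh(2\pi^2j/L)$. Counting the points $2\pi^2j/L$ in the interval $\{x:1/\cosh x>s\}$ proves \eqref{c5} for $\wt K_L$.

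We have $0<k(u)\leq\frac1\pi e^{-\abs{u}/2}$. For $L\geq1$ and $u,v\in(0,L)$, summing two geometric series gives
$$
0<\sum_{m\neq0}k(u-v+mL)\leq e^{-u/2}e^{-(L-v)/2}+e^{-v/2}e^{-(L-u)/2}.
$$
Hence $\norm{\wt K_L-K_L}_2\leq2$. The right-hand side of \eqref{c5} is continuous in $s>0$, so (N2) and (N3) transfer \eqref{c5} to $K_L$.
\end{proof}

\section{Putting it all together: proof of Theorem~\ref{thm.b1}}\label{sec.h}

Compactness of $\Delta_\eps(\psi)$ was noted after Lemma~\ref{lma.c2}.

\emph{Step 1: half-lines.}
Let $s>0$. By Lemmas~\ref{lma.c3} and \ref{lma.c4}, and since $\kappa_j\leq1$,
$$
\frac{n_\pm(s,M_\eps)}L=\sum_{n:\ a_n>s}\frac{n_+(s/a_n,K_L)}L
\ \longrightarrow\
\nu(s):=\frac1{2\pi^2}\sum_{n=1}^N\meas\Bigl\{x:\frac{a_n}{\cosh x}>s\Bigr\}
$$
as $\eps\to+0$. Here the sum on the left has finitely many terms, and their number does not depend on $\eps$. The function $\nu$ is continuous on $(0,\infty)$, being a locally finite sum of continuous functions. By Lemmas~\ref{lma.c2} and \ref{lma.c3}, the family
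$$
\Delta_\eps(\psi)-M_\eps=\Delta_\eps(\psi-\zeta)+\bigl(\Delta_\eps(\zeta)-M_\eps\bigr)
$$
is negligible. So (N3) yields $L^{-1}n_\pm(s,\Delta_\eps(\psi))\to\nu(s)$. This is \eqref{b4} for $g=\1_{(s,\infty)}$ and for $g=\1_{(-\infty,-s)}$.

\emph{Step 2: general $g$.}
The trace $\Tr g(\Delta_\eps(\psi))$ and the right-hand side of \eqref{b4} are linear and monotone in $g$. Since $\nu$ is continuous, \eqref{b4} extends to the closed half-lines. By subtraction, it holds for every interval whose closure does not contain $0$.

Finally, let $g$ be continuous and vanish on $(-s,s)$; we may assume that $g$ is real. The spectra of all $\Delta_\eps(\psi)$, and all the numbers $\pm a_n/\cosh x$, lie in $[-c,c]$ with $c=2\sup\abs{\psi}\geq1$. Given $\eta>0$, choose step functions $g_\pm$ that vanish on $(-s,s)$ and satisfy $g_-\leq g\leq g_+\leq g_-+\eta$ on $[-c,c]$. Formula \eqref{b4} holds for $g_\pm$, and the two limits differ by at most $2\eta\,\nu(s)$. Letting $\eta\to0$ proves \eqref{b4} for $g$.
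\qed

\begin{thebibliography}{99}

\bibitem{Fedele}
E.~Fedele,
\emph{The spectral density of Hankel operators with piecewise continuous symbols},
arXiv:1903.11572.

\bibitem{FP}
R.~L.~Frank, A.~Pushnitski,
\emph{The spectral density of a product of spectral projections},
J. Funct. Anal. \textbf{268} (2015), 3867--3894; arXiv:1409.1206.

\bibitem{Gray}
R.~M.~Gray,
\emph{Toeplitz and circulant matrices: a review},
Found. Trends Commun. Inf. Theory \textbf{2} (2006), 155--239.

\bibitem{KMS}
M.~Kac, W.~L.~Murdock, G.~Szeg\H{o},
\emph{On the eigen-values of certain Hermitian forms},
J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{KM}
V.~Kostrykin, K.~A.~Makarov,
\emph{On Krein's example},
Proc. Amer. Math. Soc. \textbf{136} (2008), 2067--2071.

\bibitem{Krein}
M.~G.~Krein,
\emph{On the trace formula in perturbation theory} (Russian),
Mat. Sbornik \textbf{33(75)} (1953), 597--626.

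\bibitem{LaSa}
A.~Laptev, Yu.~Safarov,
\emph{Szeg\H{o} type limit theorems},
J. Funct. Anal. \textbf{138} (1996), 544--559.

\bibitem{Peller}
V.~V.~Peller,
\emph{Hankel operators and their applications},
Springer, New York, 2003.

\bibitem{Push1}
A.~Pushnitski,
\emph{The scattering matrix and the differences of spectral projections},
Bull. London Math. Soc. \textbf{40} (2008), 227--238; arXiv:math/0702253.

\bibitem{Push2}
A.~Pushnitski,
\emph{Scattering matrix and functions of self-adjoint operators},
J. Spectr. Theory \textbf{1} (2011), 221--236; arXiv:1008.1215.

\bibitem{Push}
A.~Pushnitski,
\emph{The spectral density of a difference of spectral projections},
Comm. Math. Phys. \textbf{338} (2015), 1153--1173; arXiv:1409.1728 (we follow the numbering of the arXiv version).

\bibitem{PY1}
A.~Pushnitski, D.~Yafaev,
\emph{Spectral theory of discontinuous functions of self-adjoint operators and scattering theory},
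J. Funct. Anal. \textbf{259} (2010), 1950--1973; arXiv:0907.1518.

\bibitem{PY2}
A.~Pushnitski, D.~Yafaev,
\emph{Spectral theory of piecewise continuous functions of self-adjoint operators},
Proc. London Math. Soc. \textbf{108} (2014), 1079--1115; arXiv:1209.3582.

\bibitem{Tyr}
E.~E.~Tyrtyshnikov,
\emph{A unifying approach to some old and new theorems on distribution and clustering},
Linear Algebra Appl. \textbf{232} (1996), 1--43.

\bibitem{Yafaev}
D.~R.~Yafaev,
\emph{Mathematical scattering theory: general theory},
Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
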